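\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\opA}{\mathsf{A}}
\newcommand{\opX}{\mathsf{X}}
\newcommand{\opN}{\mathsf{N}}
\newcommand{\opT}{\mathsf{T}}
\newcommand{\opM}{\mathsf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Nonnegative Poisson kernels]{Orthogonal Polynomials with Nonnegative Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Poisson kernel of a family of orthogonal polynomials is known to be nonnegative in a number of classical cases in which it can be summed. We find all families with nonnegative Poisson kernel whose orthogonality measure has support unbounded in both directions: the measure is symmetric and the squared recurrence coefficients are mixtures of $q$-integers, $-1\le q\le1$. These are also exactly the margins to which the Sarmanov--Bratoeva description of Gaussian Lancaster sequences extends. For an arbitrary support we reduce the problem to the positivity of one tridiagonal operator.
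\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\mu$ be a probability measure on $\R$ with moments of all orders and with infinite support $S$. Its orthonormal polynomials satisfy the recurrence
\begin{equation}\label{rec}
xp_n(x)=a_{n+1}p_{n+1}(x)+b_np_n(x)+a_np_{n-1}(x),\quad n\ge0,
\end{equation}
where $p_0\equiv1$, $a_0=0$ and $a_n>0$ for $n\ge1$. The \emph{Poisson kernel} of $\mu$ is
\begin{equation}\label{kernel}
K_\rho(x,y)=\sum_{n=0}^\infty\rho^np_n(x)p_n(y),\quad -1<\rho<1.
\end{equation}
The series converges in $L^2(\mu\otimes\mu)$, and we write $K_\rho\ge0$ when its sum is nonnegative almost everywhere. A sequence $(\rho_n)_{n\ge0}$ is a \emph{Lancaster sequence} for $\mu$ if there are random variables $U,V$, each with law $\mu$, such that for all $n$
\begin{equation}\label{lancaster}
\E[p_n(V)|U]=\rho_np_n(U),\quad \E[p_n(U)|V]=\rho_np_n(V).
\end{equation}
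If $K_\rho\ge0$, then the law with density $K_\rho$ with respect to $\mu\otimes\mu$ shows that $(\rho^n)_n$ is a Lancaster sequence. If this happens for all $\rho\in(0,1)$, then $K_{e^{-t}}$ are the transition densities of a stationary Markov process. For Gaussian $\mu$ it is the Ornstein--Uhlenbeck process.

It is an old problem to decide when \eqref{kernel} is nonnegative, see \cite{Askey,Ismail}. Sarmanov and Bratoeva \cite{SB} proved that the Lancaster sequences of the Gaussian law are exactly the moment sequences of probability measures on $[-1,1]$. Tyan and Thomas \cite{TT} showed that this condition is necessary whenever $S$ is unbounded. Its sufficiency depends on the sign of \eqref{kernel}, which has been studied one family at a time, usually by summing the series. The kernel is nonnegative for the Hermite, Laguerre, Charlier and Meixner polynomials (see \cite{Koudou,Letac}), for the generalized Hermite polynomials with nonnegative parameter \cite{Rosenblum}, and for the $q$-Hermite polynomials with $|q|<1$ \cite{BKS}. It is not so for the Meixner--Pollaczek polynomials \cite{LVJ}. The same question arises for Markov semigroups with polynomial eigenfunctions \cite{BM} and for stationary harnesses \cite{Sz17}; a recent survey of the examples is \cite{Sz26}. To our knowledge, no description of the measures with nonnegative Poisson kernel has been available.

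In this paper we solve the problem for measures whose support is unbounded in both directions. We never compute the kernel or the measure. As in the operator approach to quadratic harnesses of \cite{BMW07,BMW11}, we work with a commutation relation for operators defined by the recurrence. Write $[n]_q=1+q+\dots+q^{n-1}$. We prove the following.

\begin{theorem}\label{main}
Suppose that $S$ is unbounded from above and from below. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $K_\rho\ge0$ for all $\rho\in(0,1)$.
\item[(b)] $K_\rho\ge0$ for at least one $\rho\in(-1,1)\setminus\{0\}$, and $\limsup_n a_n^{1/n}\le1$.
\item[(c)] There is a finite positive measure $\nu$ on $[-1,1]$ such that
\begin{equation}\label{mixture}
b_n=b_0,\quad a_n^2=\int_{[-1,1]}[n]_q\,\nu(\dd q),\quad n\ge1.
\end{equation}
\item[(d)] The Lancaster sequences for $\mu$ are exactly the moment sequences of probability measures on $[-1,1]$.
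\end{itemize}
Moreover, with no assumption on $S$, condition \eqref{mixture} implies that $K_\rho\ge0$ for all $\rho\in(-1,1)$.
\end{theorem}

By Favard's theorem, every $\nu$ with $\nu((-1,1])>0$ occurs in \eqref{mixture}. The corresponding measure $\mu$ is determined by its moments and is symmetric about $b_0$. Its support is unbounded if and only if $(a_n)_n$ is unbounded, that is, if and only if $\int(1-q)^{-1}\nu(\dd q)=\infty$. Point masses $\nu$ give the $q$-Gaussian laws, and $\nu=\delta_1+c\delta_{-1}$ gives the generalized Hermite polynomials. The growth condition in (b) rules out the $q$-Hermite polynomials with $q>1$, for which $(\rho^n)_n$ can be a Lancaster sequence at isolated values of $\rho$, see \cite{Sz08}.

For the other supports we do not obtain a parametrization like \eqref{mixture}, but we can eliminate $\rho$ from the problem. Put
\begin{equation}\label{de}
d_n=a_{n+1}^2-a_n^2,\quad e_n=b_{n+1}-b_n,
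\end{equation}
and define a linear operator $\opM$ on polynomials by
\begin{equation}\label{M}
\opM p_n=a_{n+1}e_np_{n+1}+2d_np_n+a_ne_{n-1}p_{n-1}.
\end{equation}
Given a closed set $C\subset\R$, we call an operator on polynomials \emph{$C$-positive} if it maps every polynomial nonnegative on $C$ to a polynomial nonnegative on $C$.

\begin{theorem}\label{general}
For an arbitrary support $S$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $K_\rho\ge0$ for all $\rho\in(0,1)$.
\item[(b)] $K_\rho\ge0$ along a sequence $\rho\uparrow1$.
\item[(c)] $\opM$ is $S$-positive.
\end{itemize}
If they hold, then $\int e^{\varepsilon|x|}\mu(\dd x)<\infty$ for some $\varepsilon>0$. If in addition $S$ is an unbounded subset of $[0,\infty)$, then $(e_n)_n$ is the moment sequence of a positive measure on $[0,1]$, and the Lancaster sequences for $\mu$ are exactly the moment sequences of probability measures on $[0,1]$.
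\end{theorem}

The next statement applies these criteria to some specific families.

\begin{corollary}\label{examples}
\begin{itemize}
\item[(i)] If $b_n=0$ for all $n$ and $a_n^2=\varphi(n)$ for $n\ge1$, where $\varphi\not\equiv0$ is a Bernstein function, then $K_\rho\ge0$ for all $\rho\in(-1,1)$.
\item[(ii)] Fix $\rho\ne0$ and let $b_n=0$. For the associated Hermite polynomials \cite{AW}, where $a_n^2=n+c$ with $c>-1$, we have $K_\rho\ge0$ if and only if $c\ge0$. For $a_n^2=n^\gamma$ with $\gamma>0$, we have $K_\rho\ge0$ if and only if $\gamma\le1$.
\item[(iii)] For the Freud weights $\exp(-|x|^\alpha)$ with $0<\alpha<2$ or $\alpha=4$, there is no $\rho\ne0$ with $K_\rho\ge0$.
\item[(iv)] For the Kesten laws, where $b_n=0$, $a_1=1$ and $a_n^2=c>0$ for $n\ge2$, we have $K_\rho\ge0$ for all $\rho\in(0,1)$ if and only if $c\le(1+\sqrt2)/2$.
\end{itemize}
\end{corollary}

In (iv) condition \eqref{mixture} holds only for $c=1$, so the assumption on $S$ in Theorem \ref{main} cannot be dropped. Sections \ref{s:comm}--\ref{s:harness} contain the ingredients of the proofs, which are put together in Section \ref{s:proofs}. Theorem \ref{main} also classifies a family of stationary harnesses, see Corollary \ref{harnesses}.

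\section{Number operator and its double commutator}\label{s:comm}

We write $\ip{f}{g}=\int fg\,\dd\mu$, and consider the following operators on real polynomials:
\[
(\opX f)(x)=xf(x),\quad \opN p_n=np_n,\quad \opT_\rho p_n=\rho^np_n,
\]
with $0^0=1$. They are symmetric with respect to $\ip{\cdot}{\cdot}$, and so is $\opM$. When an operator is applied to an expression in $x$ and $y$, it acts on the variable $y$. For $-1<\rho<1$ let
\begin{equation}\label{Mrho}
(\opM_\rho f)(x)=\frac1{1-\rho}\,\opT_\rho\bigl[(y-\rho x)^2f(y)\bigr](x),
\end{equation}
and put $\opM_1=\opM$.

\begin{lemma}\label{l:comm}
We have $\opM=-[[\opN,\opX],\opX]$, that is,
\begin{equation}\label{comm}
(\opM f)(x)=-\opN\bigl[(y-x)^2f(y)\bigr](x).
\end{equation}
For every polynomial $f$, the coefficients of $\opM_\rho f$ converge to those of $\opM f$ as $\rho\uparrow1$. If $\opT_\rho$ is $S$-positive, then so is $\opM_\rho$. If $\opT_\rho$ is $S$-positive along a sequence $\rho\uparrow1$, then $\opM$ is $S$-positive.
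\end{lemma}

\begin{proof}
Let $X_{ij}=\ip{p_i}{\opX p_j}$. The operator $2\opX\opN\opX-\opN\opX^2-\opX^2\opN$ has matrix entries
\[
\sum_k(2k-i-j)X_{ik}X_{kj}.
\]
By \eqref{rec}, this sum equals $2d_n$ for $i=j=n$, equals $a_{n+1}e_n$ for $\{i,j\}=\{n,n+1\}$, and vanishes for $|i-j|\ge2$. This proves \eqref{comm}.

The expression $\opT_\rho[(y-\rho x)^2f(y)](x)$ is a polynomial in $\rho$ and $x$ that vanishes at $\rho=1$. Its derivative in $\rho$ at $\rho=1$ is
\[
\opN\bigl[(y-x)^2f(y)\bigr](x)-2x(y-x)f(y)\big|_{y=x}=-(\opM f)(x),
\]
which gives the convergence. The last two assertions now follow from \eqref{Mrho}.
\end{proof}

The entries of $\opM$ are the right hand sides of the Toda equations in Flaschka's variables. By \eqref{comm}, $S$-positivity of $\opM$ is not affected by a translation or a reflection of $\mu$. The same is clearly true for $\opT_\rho$.

We say that a finite signed measure on $\R^d$ has an \emph{exponential moment} if $e^{\varepsilon|x|}$ is integrable for some $\varepsilon>0$. Two such measures with the same moments are equal. If a positive measure has an exponential moment, then so does every positive measure with the same moments, and polynomials are dense in its $L^2$ space.

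With an operator $\opA$ we associate the linear functional
\begin{equation}\label{ell}
\ell_{\opA}(F)=\int\opA[F(x,y)](x)\,\mu(\dd x)
\end{equation}
on polynomials in two variables. Thus $\ell_{\opA}(f(x)g(y))=\ip{f}{\opA g}$. If $\opA$ is $C$-positive and $C\supset S$, then $\ell_{\opA}(F)\ge0$ for all $F$ that are nonnegative on $C\times C$. By Haviland's theorem \cite{Haviland}, a functional with this property is the integral with respect to a positive measure on $C\times C$.

\begin{lemma}\label{l:transfer}
Let $\opA p_n=\rho_np_n$, where $\rho_0=1$.
\begin{itemize}
\item[(i)] If $(\rho_n)_n$ is a Lancaster sequence, then $\opA$ is $S$-positive and $|\rho_n|\le1$. In particular, if $K_\rho\ge0$, then $\opT_\rho$ is $S$-positive.
\item[(ii)] Suppose that $\mu$ has an exponential moment and that $\opA$ is $S$-positive or $\R$-positive. Then $(\rho_n)_n$ is a Lancaster sequence. If $\rho_n=\rho^n$ with $|\rho|<1$, then $K_\rho\ge0$.
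\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{lancaster}, $(\opA f)(U)=\E[f(V)|U]$. So if $f\ge0$ on $S$, then $\opA f\ge0$ holds $\mu$-almost everywhere, and by continuity on all of $S$. Also $|\rho_n|=|\E[p_n(U)p_n(V)]|\le1$.

(ii) Let $\pi$ be a positive measure representing $\ell_{\opA}$. Both margins of $\pi$ have the moments of $\mu$, so they equal $\mu$. We have $\int p_i(x)p_j(y)\,\dd\pi=\rho_i\delta_{ij}$, and this gives \eqref{lancaster} because polynomials are dense in $L^2(\mu)$. If $\rho_n=\rho^n$, then the signed measure $K_\rho\cdot(\mu\otimes\mu)$ has the same moments as $\pi$. It has an exponential moment by the Cauchy--Schwarz inequality, so it equals $\pi$.
\end{proof}

\section{Recurrence coefficients}\label{s:coeff}

The necessary conditions come from letting $x\to\infty$ in the conditional moments. This idea is due to \cite{SB,TT}, and we first recall what it gives at the leading order. We use the theorems of Hamburger and Stieltjes: $(s_n)_{n\ge0}$ is the moment sequence of a positive measure on $\R$ if the matrix $(s_{i+j})_{i,j\ge0}$ is nonnegative definite, and of a positive measure on $[0,\infty)$ if $(s_{i+j+1})_{i,j\ge0}$ is nonnegative definite as well. Such a measure is carried by $[-1,1]$ when $\limsup_ns_{2n}^{1/n}\le1$.

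\begin{lemma}[\cite{TT}]\label{l:TT}
If $S$ is unbounded, then every Lancaster sequence is the moment sequence of a probability measure on $[-1,1]$. If also $S\subset[0,\infty)$, this measure is carried by $[0,1]$.
\end{lemma}

\begin{proof}
Let $\opA$ be as in Lemma \ref{l:transfer}(i). For $x\in S\setminus\{0\}$ the numbers $s_n=x^{-n}\opA[y^n](x)$ form a nonnegative definite Hankel matrix. If $S\subset[0,\infty)$, so do the numbers $s_{n+1}$. As $|x|\to\infty$ we have $s_n\to\rho_n$, and $|\rho_n|\le1$.
\end{proof}

For $\rho_n=\rho^n$ this lemma carries no information. The factor $(y-\rho x)^2$ in \eqref{Mrho} removes the leading order and exposes the next two.

\begin{lemma}\label{l:leading}
Let $\rho\in(-1,1]\setminus\{0\}$ and $F_n=\opM_\rho[y^n]$. Then
\begin{equation}\label{lead1}
F_n(x)=\rho^{n+1}e_nx^{n+1}+\text{lower order terms}.
\end{equation}
If $b_k=0$ for all $k$, then
\begin{equation}\label{lead2}
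F_n(x)=(1+\rho)\rho^nd_nx^n+\text{lower order terms}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l:comm} we may assume that $\rho<1$. With $G_n=\opT_\rho[y^n]$ we have
\begin{equation}\label{FG}
(1-\rho)F_n=G_{n+2}-2\rho xG_{n+1}+\rho^2x^2G_n.
\end{equation}
By \eqref{rec}, the monic orthogonal polynomials are $P_n=x^n-u_nx^{n-1}+\dots$, where $u_n=\sum_{k<n}b_k$. Hence $x^n=P_n+u_nP_{n-1}+\dots$ and
\[
G_n=\rho^nx^n+(1-\rho)\rho^{n-1}u_nx^{n-1}+\dots.
\]
Since $u_{n+2}-2u_{n+1}+u_n=e_n$, formula \eqref{FG} gives \eqref{lead1}.

If all $b_k$ vanish, then $P_n=x^n-v_nx^{n-2}+\dots$, where $v_n=\sum_{k<n}a_k^2$. In the same way,
\[
G_n=\rho^nx^n+(1-\rho^2)\rho^{n-2}v_nx^{n-2}+\dots,
\]
and \eqref{lead2} follows from $v_{n+2}-2v_{n+1}+v_n=d_n$.
\end{proof}

\begin{proposition}\label{p:twosided}
Let $S$ be unbounded from above and from below. Suppose that $\opM$ is $S$-positive, or that $\opT_\rho$ is $S$-positive for some $\rho\in(-1,1)\setminus\{0\}$. Then $b_n=b_0$ for all $n$, and $(d_n)_n$ is the moment sequence of a positive measure on $\R$.
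\end{proposition}

\begin{proof}
In the first case put $\rho=1$. In both cases $\opM_\rho$ is $S$-positive. Applying it to squares, we see that the matrix $(F_{i+j}(x))_{i,j}$ is nonnegative definite for each $x\in S$.

The polynomial $F_{2k}$ has degree at most $2k+1$ and is nonnegative on $S$. As $S$ is unbounded in both directions, $\deg F_{2k}\le2k$. The inequality $F_{2k+1}^2\le F_{2k}F_{2k+2}$ on $S$ then gives $\deg F_{2k+1}\le2k+1$. By \eqref{lead1}, $e_n=0$ for all $n$.

The hypothesis is invariant under translations, so we may now assume that all $b_n$ vanish. By \eqref{lead2},
\[
(1+\rho)d_{i+j}=\lim_{S\ni x\to\infty}\frac{F_{i+j}(x)}{(\rho x)^i(\rho x)^j}.
\]
Therefore the matrix $(d_{i+j})_{i,j}$ is nonnegative definite.
\end{proof}

\begin{proposition}\label{p:growth}
If $\opM$ is $S$-positive, then
\begin{equation}\label{growth}
a_n+|b_n|=O(n).
\end{equation}
If in addition $S$ is an unbounded subset of $[0,\infty)$, then $(e_n)_n$ is the moment sequence of a positive measure on $[0,1]$. Every $\mu$ that satisfies \eqref{growth} has an exponential moment.
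\end{proposition}

\begin{proof}
By \eqref{M}, $\opM1=2d_0+e_0(x-b_0)$. Applying $\ell_{\opM}$ to $(p_n(x)\pm p_n(y))^2$ we get
\begin{equation}\label{dbound}
2|d_n|\le\ip{p_n^2}{\opM1}=2d_0+e_0(b_n-b_0).
\end{equation}
So \eqref{growth} will follow once we know that $b_n=O(n)$. This is clear when $S$ is bounded, and it follows from Proposition \ref{p:twosided} when $S$ is unbounded in both directions. After a translation and a reflection, it remains to consider an unbounded $S\subset[0,\infty)$.

In this case, with $F_n=\opM[y^n]$, both $(F_{i+j}(x))_{i,j}$ and $(F_{i+j+1}(x))_{i,j}$ are nonnegative definite for $x\in S$. Letting $x\to\infty$ and using \eqref{lead1}, we see that $(e_n)_n$ is the moment sequence of a positive measure on $[0,\infty)$. Next, apply $\ell_{\opM}$ to the polynomial $(x^k-y^k)(x^n-y^n)$, which is nonnegative on $S\times S$. This gives
\begin{equation}\label{cheb}
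\ip{x^k}{F_n}\le\ip{x^{k+n}}{F_0}.
\end{equation}
Let $m_j$ be the moments of $\mu$. For every $R>0$ we have $m_{j-1}\le R^{j-1}+m_j/R$ and $m_j\ge(2R)^j\mu([2R,\infty))$, so $m_{j-1}/m_j\to0$. Dividing \eqref{cheb} by $m_{k+n+1}$ and letting $k\to\infty$, we obtain $e_n\le e_0$. Thus the measure with moments $e_n$ is carried by $[0,1]$, and $b_n=O(n)$.

Finally, \eqref{growth} implies that $\|\opX f\|\le c(k+1)\|f\|$ in $L^2(\mu)$ whenever $\deg f\le k$, for some constant $c$. Hence $\int x^{2n}\dd\mu=\|\opX^n1\|^2\le c^{2n}(2n)!$, and $\cosh(\varepsilon x)$ is integrable for $\varepsilon<1/c$.
\end{proof}

The last lemma of this section is needed only for Corollary \ref{examples}.

\begin{lemma}\label{l:freud}
Condition \eqref{mixture} fails for the weight $\exp(-x^4/4)$.
\end{lemma}

\begin{proof}
The numbers $\omega_n=a_n^2$ satisfy Freud's equation \cite{Freud}
\begin{equation}\label{freud}
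\omega_n(\omega_{n-1}+\omega_n+\omega_{n+1})=n,\quad n\ge1.
\end{equation}
Suppose that \eqref{mixture} holds. We have $\omega_1=2\Gamma(3/4)/\Gamma(1/4)>0.675$, so $\omega_2=1/\omega_1-\omega_1<0.81$. If $\nu$ were carried by $[0,1]$, then $\omega_1+\omega_3\le2\omega_2$, and \eqref{freud} would give $2\le3\omega_2^2<1.97$. Hence $\nu([-1,0))>0$.

For $\operatorname{Re}z>0$ define
\[
A(z)=\int_{[0,1]}\frac{1-q^z}{1-q}\,\nu(\dd q)+\int_{[-1,0)}\frac{\nu(\dd q)}{1-q},\qquad
B(z)=\int_{[-1,0)}\frac{|q|^z}{1-q}\,\nu(\dd q),
\]
where the first integrand is $z$ at $q=1$. These functions are analytic and $O(1+|z|)$, and $\omega_n=A(n)-(-1)^nB(n)$ for $n\ge1$. Write $A_\pm=A(z\pm1)$ and $B_\pm=B(z\pm1)$. By \eqref{freud}, the function
\[
(A-\epsilon B)\bigl(A_-+A+A_++\epsilon(B_--B+B_+)\bigr)-z
\]
vanishes at the even integers $z\ge2$ when $\epsilon=1$, and at the odd integers $z\ge3$ when $\epsilon=-1$. Divided by $z^2$, it is bounded in the half-plane $\operatorname{Re}z>1$. Its zeros violate the Blaschke condition, so it vanishes identically for both signs. Subtracting the two identities and putting $r_n=B(n+1)/B(n)$, we get
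\begin{equation}\label{ratio}
\frac1{r_{n-1}}+r_n=2+\frac{A(n-1)+A(n+1)}{A(n)},\quad n\ge2.
\end{equation}

The sequence $A(n)$ is positive, nondecreasing and concave. So the right hand side of \eqref{ratio} is at most $4$ and tends to $4$. The sequence $B(n)$ is log-convex and nonincreasing, so $r_n$ is nondecreasing with a limit $r\le1$, and $r+1/r=4$. It follows that
\[
\frac1{r_{n-1}}+r_n\ge\frac1{r_n}+r_n\ge\frac1r+r=4.
\]
Thus both sides of \eqref{ratio} equal $4$, and $A(n)$ is an affine function of $n$. The left hand side of \eqref{freud} is then either bounded or of exact order $n^2$, a contradiction.
\end{proof}

\section{Nonnegative polynomials}\label{s:induction}

Under \eqref{mixture} we have $e_n=0$ and $d_n=\int q^n\nu(\dd q)$. So Lemma \ref{l:comm} takes the form of the commutation relation
\begin{equation}\label{fixed}
-[[\opN,\opX],\opX]=\opM=2\int_{[-1,1]}\opT_q\,\nu(\dd q).
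\end{equation}
For a point mass $\nu$ this is a form of the formula for the generator of the $q$-Brownian motion in \cite{Anshelevich}. Relation \eqref{fixed} expresses the jumps of the semigroup $e^{-t\opN}$ through the semigroup itself. It can nevertheless be used to prove positivity, because by \eqref{comm} the operator $\opM$ is applied to a polynomial of degree lower by two.

\begin{proposition}\label{p:induction}
If \eqref{mixture} holds, then $\opT_\rho$ is $\R$-positive for every $\rho\in[-1,1]$.
\end{proposition}

\begin{proof}
We may assume that $b_0=0$, so that $(\opT_{-1}f)(x)=f(-x)$. Let $\mathcal C_n$ be the cone of polynomials of degree at most $2n$ that are nonnegative on $\R$. We show by induction on $n$ that $\opT_\rho\mathcal C_n\subset\mathcal C_n$ for all $\rho\in[-1,1]$. For $n=0$ this holds because $\opT_\rho1=1$. Suppose that it holds for $n-1$. Then \eqref{fixed} gives
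\begin{equation}\label{hyp}
\opM\,\mathcal C_{n-1}\subset\mathcal C_{n-1}.
\end{equation}

Let $w(x)=1+x^{2n}$. Since $\deg\opN w\le2n$, there is $\kappa>0$ such that $\kappa w+\opN w>0$ on $\R$. Fix $f\in\mathcal C_n$ and $\varepsilon>0$, and for $t\ge0$ put
\[
h_t=\opT_{e^{-t}}f+\varepsilon e^{\kappa t}w.
\]
Then $h_0>0$ on $\R$, and
\begin{equation}\label{evolution}
\partial_th_t=-\opN h_t+\varepsilon e^{\kappa t}(\kappa w+\opN w).
\end{equation}
The coefficient of $x^{2n}$ in $\opT_{e^{-t}}f$ is $e^{-2nt}$ times that in $f$, so it is nonnegative. Hence $h_t(x)\to\infty$ as $|x|\to\infty$, uniformly for $t$ in bounded intervals.

Suppose that $h_t(x)\le0$ for some $t$ and $x$. Then there are a first time $t_0>0$ and a point $x_0$ with $h_{t_0}(x_0)=0$. At this point $\partial_th_t(x_0)|_{t=t_0}\le0$. Since $h_{t_0}\ge0$ on $\R$, we can write $h_{t_0}(y)=(y-x_0)^2g(y)$ with $g\in\mathcal C_{n-1}$. By \eqref{comm} and \eqref{hyp},
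\[
-(\opN h_{t_0})(x_0)=(\opM g)(x_0)\ge0.
\]
Now \eqref{evolution} gives $\partial_th_t(x_0)|_{t=t_0}>0$, a contradiction.

Thus $h_t>0$ for all $t$. Letting $\varepsilon\to0$, we get $\opT_\rho f\in\mathcal C_n$ for $0<\rho\le1$. The case $\rho=0$ follows by continuity, and the case $\rho<0$ from $\opT_\rho=\opT_{-1}\opT_{|\rho|}$.
\end{proof}

\section{Dirichlet form}\label{s:form}

When $S$ has gaps or endpoints, a polynomial that is nonnegative on $S$ may have simple zeros in $S$, and the argument of Section \ref{s:induction} does not apply. We use instead the method of Beurling and Deny, see \cite[Section XIII.12]{RS}. For a smooth function $g$ let
\[
\nabla g(x,y)=\int_0^1g'(x+s(y-x))\,\dd s,
\]
which equals $(g(x)-g(y))/(x-y)$ for $x\ne y$.

\begin{proposition}\label{p:form}
If $\opM$ is $S$-positive, then $K_\rho\ge0$ for all $\rho\in(0,1)$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:growth}, $\mu$ has an exponential moment, so $(p_n)_n$ is an orthonormal basis of $L^2(\mu)$. Let $m$ be a positive measure on $S\times S$ representing $\ell_{\opM}$. Its margins have the same moments as the positive measure $(\opM1)\cdot\mu$, so $m$ also has an exponential moment.

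We claim that
\begin{equation}\label{form}
\ip{g}{\opN f}=\frac12\int\nabla g\,\nabla f\,\dd m
\end{equation}
for every polynomial $f$ and every smooth $g$ such that $g$ and $g'$ grow at most polynomially. By \eqref{comm}, $\ell_{\opM}(F)=-\ell_{\opN}((x-y)^2F)$. So if $g$ is a polynomial, then
\[
\int\nabla g\,\nabla f\,\dd m=-\ell_{\opN}\bigl((g(x)-g(y))(f(x)-f(y))\bigr)=2\ip{g}{\opN f},
\]
because $\opN$ is symmetric and $\opN1=0$. For $g(x)=e^{zx}$ we have
\[
|\nabla g(x,y)|\le|z|\exp\bigl(|\operatorname{Re}z|\max(|x|,|y|)\bigr),
\]
so both sides of \eqref{form} are analytic in a strip around the imaginary axis. By the polynomial case they have the same Taylor series at $z=0$. Hence \eqref{form} holds for $g(x)=e^{i\xi x}$, $\xi\in\R$, and by Fourier inversion for all smooth $g$ with compact support. For general $g$, apply this to $g(x)\chi(x/k)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$, and let $k\to\infty$. Dominated convergence proves the claim.

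For real $g\in L^2(\mu)$ put $\mathcal E(g)=\sum_nn\ip{g}{p_n}^2\in[0,\infty]$. By Fatou's lemma, $\mathcal E$ is lower semicontinuous on $L^2(\mu)$. By \eqref{form}, $\mathcal E(f)=\frac12\int(\nabla f)^2\dd m$ for polynomials $f$. Let $g$ be as in \eqref{form}, and let $f$ be a partial sum of its orthogonal expansion. Then $\mathcal E(f)=\ip{g}{\opN f}$, so \eqref{form} and the Cauchy--Schwarz inequality give $\mathcal E(f)\le\frac12\int(\nabla g)^2\dd m$. Consequently
\begin{equation}\label{formineq}
\mathcal E(g)\le\frac12\int(\nabla g)^2\,\dd m.
\end{equation}

Now let $f$ be any polynomial and $g=(f^2+\delta^2)^{1/2}$ with $\delta>0$. Then $|\nabla g|\le|\nabla f|$, so $\mathcal E(g)\le\mathcal E(f)$ by \eqref{formineq}. Letting $\delta\to0$ we get
\begin{equation}\label{BD}
\mathcal E(|f|)\le\mathcal E(f).
\end{equation}
Approximation by partial sums extends \eqref{BD} to all real $f\in L^2(\mu)$.

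We regard $\opN$ as a self-adjoint operator on $L^2(\mu)$. For $s>0$ and $0\le g\in L^2(\mu)$, the function $(1+s\opN)^{-1}g$ is the unique minimizer of
\[
f\mapsto s\mathcal E(f)+\|f\|^2-2\ip{f}{g}.
\]
By \eqref{BD}, replacing $f$ by $|f|$ does not increase this expression, so the minimizer is nonnegative. Therefore $e^{-t\opN}=\lim_k(1+t\opN/k)^{-k}$ preserves nonnegative functions. It is the integral operator with kernel $K_{e^{-t}}$, so $K_{e^{-t}}\ge0$.
\end{proof}

\section{Harness property}\label{s:harness}

In this section $\mu$ has mean zero. We consider stationary reversible Markov processes $(Y_t)_{t\in\R}$ with one-dimensional law $\mu$ such that
\begin{equation}\label{eigen}
\E[p_n(Y_t)|Y_0]=e^{-\lambda_n|t|}p_n(Y_0),\quad 0=\lambda_0<\lambda_1=1\le\lambda_2\le\dots.
\end{equation}
Such a process is a \emph{harness} if for all $s<t<u$ the conditional expectation of $Y_t$ given $\{Y_r:r\notin(s,u)\}$ is a linear combination of $Y_s$ and $Y_u$. The link between this property and the Poisson kernel was noted by Szab{\l}owski \cite{Sz17}. We include a proof, in which the regression is tested against products of orthogonal polynomials as in \cite{BMW11}.

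\begin{proposition}\label{p:harness}
If $(Y_t)_t$ is a harness, then $\lambda_n=n$ for all $n$. Conversely, if $\lambda_n=n$ and $b_n=0$ for all $n$, and $\mu$ has an exponential moment, then $(Y_t)_t$ is a harness.
\end{proposition}

\begin{proof}
For $s\le t\le u$, conditioning on $Y_t$ gives
\begin{equation}\label{triple}
\E[p_i(Y_s)Y_tp_j(Y_u)]=e^{-\lambda_i(t-s)-\lambda_j(u-t)}\ip{p_i}{\opX p_j}.
\end{equation}
Suppose that $\E[Y_0|Y_{-1},Y_1]=\alpha Y_{-1}+\beta Y_1$, and let $\delta_n=\lambda_{n+1}-\lambda_n\ge0$. Formula \eqref{triple} with $s=-1$, $u=1$ and $\{i,j\}=\{n,n+1\}$ yields $1=\alpha e^{\mp\delta_n}+\beta e^{\pm\delta_n}$. Hence $(\alpha+\beta)\cosh\delta_n=1$ for all $n$, and so $\delta_n=\delta_0=1$.

Under the assumptions of the converse, \eqref{triple} vanishes unless $|i-j|=1$, and then it is a multiple of $e^{t}$ or $e^{-t}$ as a function of $t$. Therefore
\[
Y_t-\frac{\sinh(u-t)}{\sinh(u-s)}Y_s-\frac{\sinh(t-s)}{\sinh(u-s)}Y_u
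\]
is orthogonal to all polynomials in $(Y_s,Y_u)$. These are dense in $L^2(Y_s,Y_u)$, and the Markov property ends the proof.
\end{proof}

\section{Characterization and examples}\label{s:proofs}

We now assemble the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that \eqref{mixture} holds, with no assumption on $S$. Then $a_n^2=O(n)$, so $\mu$ has an exponential moment by the last part of Proposition \ref{p:growth}. By Proposition \ref{p:induction}, the operators $\opT_\rho$, $\rho\in[-1,1]$, are $\R$-positive, and so are their mixtures. Lemma \ref{l:transfer}(ii) shows that $K_\rho\ge0$ for all $\rho\in(-1,1)$, and that the moment sequence of every probability measure on $[-1,1]$ is a Lancaster sequence. This proves the last assertion of the theorem. Together with Lemma \ref{l:TT}, it also shows that (c) implies (a), (b) and (d).

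Suppose that (a) or (d) holds. By Lemma \ref{l:transfer}(i), $\opT_\rho$ is $S$-positive for all $\rho\in(0,1)$. Then $\opM$ is $S$-positive by Lemma \ref{l:comm}, and $a_n=O(n)$ by Proposition \ref{p:growth}. Thus each of (a), (b) and (d) implies that $\opT_\rho$ is $S$-positive for some $\rho\in(-1,1)\setminus\{0\}$ and that $\limsup_na_n^{1/n}\le1$.

By Proposition \ref{p:twosided}, $b_n=b_0$ and $d_n=\int q^n\nu(\dd q)$ for a positive measure $\nu$ on $\R$. Since $d_{2n}\le a_{2n+1}^2$, we have $\limsup_nd_{2n}^{1/n}\le1$, so $\nu$ is carried by $[-1,1]$. As $a_n^2=d_0+\dots+d_{n-1}$, we obtain (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Clearly (a) implies (b). Lemmas \ref{l:transfer}(i) and \ref{l:comm} show that (b) implies (c), and Proposition \ref{p:form} shows that (c) implies (a). The assertions about the exponential moment and about $(e_n)_n$ are in Proposition \ref{p:growth}. Under (a), all mixtures of the operators $\opT_\rho$, $\rho\in[0,1]$, are $S$-positive. So the description of the Lancaster sequences follows from Lemmas \ref{l:transfer}(ii) and \ref{l:TT}.
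\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(i) A Bernstein function has the form
\[
\varphi(s)=c_0+c_1s+\int_{(0,\infty)}(1-e^{-st})\,\eta(\dd t),
\]
where $c_0,c_1\ge0$ and $(1-e^{-t})\eta(\dd t)$ is a finite positive measure. Let $\nu_0$ be the image of the latter under $t\mapsto e^{-t}$. Then \eqref{mixture} holds with $\nu=c_0\delta_0+c_1\delta_1+\nu_0$.

(ii) Sufficiency follows from (i). In both families $a_n\to\infty$ and $a_n^{1/n}\to1$. Since $\int x(p_{n-1}\pm p_n)^2\dd\mu=\pm2a_n$, the support is unbounded in both directions. By Theorem \ref{main}, $K_\rho\ge0$ implies \eqref{mixture}, and hence $d_1\le d_0$. This inequality reads $1\le1+c$ in the first family and $2^\gamma-1\le1$ in the second.

(iii) For every $\alpha>0$, the sequence $a_n/n^{1/\alpha}$ has a positive finite limit \cite{LMS}. So by Theorem \ref{main} it is enough to exclude \eqref{mixture}. For $\alpha<2$ it fails because it forces $a_n^2=O(n)$. For $\alpha=4$ it fails by Lemma \ref{l:freud} and a change of scale.

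(iv) Here $d_0=1$, $d_1=c-1$, and the other $d_n$ and all $e_n$ vanish. Therefore
\[
(\opM f)(x)=2\int\bigl(1+(c-1)xy\bigr)f(y)\,\mu(\dd y).
\]
As $S$ is compact, the Weierstrass theorem shows that $\opM$ is $S$-positive if and only if $1+(c-1)xy\ge0$ on $S\times S$. Since $S$ is symmetric, this means that $|c-1|R^2\le1$, where $R=\max S$. The support of the Kesten law is $[-2\sqrt c,2\sqrt c]$, together with the atoms $\pm(1-c)^{-1/2}$ when $c<1/2$. So the inequality holds for all $c\le1$, and for $c>1$ it becomes $4c(c-1)\le1$. Theorem \ref{general} completes the proof.
\end{proof}

\begin{corollary}\label{harnesses}
Let $\mu$ have mean zero and support unbounded from above and from below. A stationary reversible Markov harness with one-dimensional law $\mu$ that satisfies \eqref{eigen} exists if and only if \eqref{mixture} holds. It is then unique in law, and its transition densities with respect to $\mu$ are $K_{e^{-t}}$.
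\end{corollary}

\begin{proof}
If such a harness exists, then $\lambda_n=n$ by Proposition \ref{p:harness}. So $\opT_\rho$ is $S$-positive for all $\rho\in(0,1)$, and \eqref{mixture} follows as in the proof of Theorem \ref{main}. The law of $(Y_0,Y_t)$ then has an exponential moment and the same moments as $K_{e^{-t}}\cdot(\mu\otimes\mu)$, which gives uniqueness.

Conversely, under \eqref{mixture} the kernels $K_{e^{-t}}$ are nonnegative and symmetric. They integrate to one and satisfy the Chapman--Kolmogorov equation, because $e^{-t\opN}$ is a semigroup that fixes constants. They define a stationary reversible Markov process with $\lambda_n=n$, which is a harness by Proposition \ref{p:harness}.
\end{proof}

\end{document}
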